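# A Fourier algorithm for the Boltzmann collision operator without angular quadrature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast spectral methods for the Boltzmann collision operator rely on a quadrature over collision directions. With $N$ modes per velocity variable, this quadrature has to be refined along with $N$ if the Galerkin operator is to be reproduced. In three dimensions, the cost is then $O(N^5\log N)$ for hard spheres and $O(N^6)$ for general kernels. We replace the directions by a one-parameter family of products conjugated with the free Schrödinger group. For isotropic kernels in $d$ dimensions, the resulting algorithm evaluates the Galerkin operator to almost exponential accuracy in $O(N^{d+1}\log N)$ operations, whatever the regularity of the density. Up to logarithms, we prove the same bound for smoothly truncated angle-dependent kernels, including non-cutoff ones, and for the cubic terms of the quantum Boltzmann and four-wave kinetic equations.

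## 1. Introduction

The Boltzmann collision operator

$$
Q(f,g)(v)=\int_{\mathbb R^d}\int_{S^{d-1}}B(|q|,\cos\theta)\,\bigl[f(v')g(v_*')-f(v)g(v-q)\bigr]\,d\sigma\,dq,\qquad d\ge2, \tag{1}
$$

with $v'=v-\frac q2+\frac{|q|}2\sigma$, $v'_*=v-\frac q2-\frac{|q|}2\sigma$ and $\cos\theta=\sigma\cdot q/|q|$, dominates the cost of deterministic simulations of rarefied gases; see [2] for a survey. In the Fourier–Galerkin method [16, 17], the kernel $B$ is truncated to $|q|\le R$, and $f,g$ are trigonometric polynomials of degree $N$ in each variable. One then has to compute

$$
\widehat{Q(f,g)}_k=\sum_{l+m=k}\bigl[G(l,m)-G(m,m)\bigr]\hat f_l\,\hat g_m \tag{2}
$$

with known weights $G$. Direct summation takes $O(N^{2d})$ operations.

Two families of fast algorithms are in use. Mouhot and Pareschi [14] discretize the collision direction in the Carleman representation with $M$ nodes. For kernels that decouple in this representation, such as hard spheres for $d=3$ and Maxwell molecules for $d=2$, they obtain the cost $O(MN^d\log N)$; see [19] for further kernels and [1] for an earlier method of low order. Gamba, Haack, Hauck and Hu [7] discretize $|q|$ and $\sigma$ and treat general kernels at the cost $O(MN^{d+1}\log N)$; see [10] for the non-cutoff case.

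For smooth densities a small $M$ is often adequate. It is, however, a second source of error, and resolving all frequencies in (2) takes $M$ of order $N^{d-1}$. The two costs then become

$$
O(N^{2d-1}\log N)\qquad\text{and}\qquad O(N^{2d}\log N).
$$

The algorithms for cubic collision terms [5, 12, 18] need at least $N^{2d}$ operations at full resolution. One can also discard terms of (2), as in the sparse convolutions of [4], but the error then depends on the decay of the coefficients. To our knowledge, it has remained open whether (2) can be evaluated accurately for all inputs with an exponent below $2d-1$, even for hard spheres in three dimensions.

We show that the exponent $d+1$ can be reached. The idea comes from the low-regularity integrator of Knöller, Ostermann and Schratz [13, Section 2.3] for the cubic Schrödinger equation, which builds on [15]. There, a phase coupling several frequencies is written as a combination of squares of the input and output frequencies. The corresponding multiple sum becomes a pointwise product conjugated with $e^{i\tau\Delta}$, which is computed by the fast Fourier transform (FFT). In the form needed here, the identity $|l-m|^2=2|l|^2+2|m|^2-|l+m|^2$ gives

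$$
\sum_{l,m}e^{i\tau|l-m|^2}\hat f_l\,\hat g_m\,e^{i(l+m)\cdot v}
=e^{i\tau\Delta}\Bigl[\bigl(e^{-2i\tau\Delta}f\bigr)\bigl(e^{-2i\tau\Delta}g\bigr)\Bigr](v). \tag{3}
$$

In [13], $\tau$ is the time. We use it as an auxiliary parameter and expand the collision operator in the products (3). A single product accounts for all collision directions at once. Integrals over resonant manifolds have been written as time integrals of Schrödinger flows before, for instance in [3]. Our task is to show that about $N$ values of $\tau$ suffice, uniformly over all frequencies.

For isotropic kernels, which include variable hard spheres, we construct an operator $\widetilde Q$ such that

$$
\|\widetilde Q(f,g)-Q(f,g)\|\le\varepsilon\,\|f\|\,\|g\| \tag{4}
$$

in $L^2$ for all $f,g$ of degree $N$. It costs $O(N^{d+1}\log N)$ operations as long as $\varepsilon\ge e^{-N/\log N}$; see Theorem 3.1. Theorem 5.3 gives the cost $O(N^{d+1}\log^p(N/\varepsilon))$ for angle-dependent kernels with a smooth truncation, and for cubic collision terms. In three dimensions, the exponents 5 and 6 are thus replaced by 4. In two dimensions, we improve the exponent for cubic terms, whereas for $Q$ we match that of [14].

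Section 2 constructs the algorithm for isotropic kernels, and Section 3 analyses its error and cost. Sections 4 and 5 do the same for general kernels and cubic terms. Section 6 contains our conclusions.

We first fix some notation. Let $N\ge2$ and $\Lambda_N=\{k\in\mathbb Z^d:|k|_\infty\le N\}$. We write $\mathcal P_N$ for the space of functions $f(v)=\sum_{k\in\Lambda_N}\hat f_ke^{ik\cdot v}$, and we set $\|f\|^2=\sum_k|\hat f_k|^2$. By the Cauchy–Schwarz inequality,

$$
\|f\|_{L^\infty}\le\sum_k|\hat f_k|\le(2N+1)^{d/2}\|f\|,\qquad f\in\mathcal P_N. \tag{5}
$$

By Young's inequality, a weighted convolution on $\mathcal P_N$ with weights bounded by $\delta$ therefore has norm at most $\delta(2N+1)^{d/2}$ in the bilinear case, and at most $\delta(2N+1)^d$ in the trilinear case.

For an integer $K\ge1$, a *$K$-cube* is a set $Kj+\{0,\dots,K-1\}^d$ with $j\in\mathbb Z^d$. Two $K$-cubes are *adjacent* if their indices satisfy $|j-j'|_\infty\le1$; this includes equality. We denote by $f_D$ the part of $f$ with frequencies in $D$. Two functions whose frequencies lie in boxes of side $O(K)$ are multiplied by zero-padded FFTs in $O(K^d\log 2K)$ operations, wherever the boxes are located.

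We count arithmetic operations and evaluations of the exponential. As is customary for (2), weights that depend only on the kernel, $N$ and $\varepsilon$ are tabulated in advance. The constants $c,c'>0$ may change from line to line. They may depend on $d$, $R$ and the kernel, but not on $N$ or $\varepsilon$.

## 2. Construction of the algorithm for isotropic kernels

In this section, $B=\Phi(|q|)$ vanishes for $|q|>R$. We only assume that

$$
C_\Phi=|S^{d-1}|^2\int_0^R r^{d-1}|\Phi(r)|\,dr<\infty .
$$

In particular, the usual sharp truncation is allowed.

### 2.1. The structure of the weights

Inserting Fourier series into (1) gives (2) with

$$
G(l,m)=\int_{|q|\le R}\int_{S^{d-1}}\Phi(|q|)\,e^{-\frac i2(l+m)\cdot q+\frac i2|q|(l-m)\cdot\sigma}\,d\sigma\,dq. \tag{6}
$$

The loss term is the product of $f$ with a Fourier multiplier applied to $g$. It is computed exactly in $O(N^d\log N)$ operations, so we concentrate on the gain term $Q^+$ with weights $G(l,m)$.

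Let $\varphi(z)$ be the mean of $e^{iz\sigma_1}$ over the unit sphere. Polar coordinates in (6) show, as in [17], that $G(l,m)=F(|l+m|^2,|l-m|^2)$ with

$$
F(E,z)=|S^{d-1}|^2\int_0^Rr^{d-1}\Phi(r)\,\varphi\bigl(\tfrac r2\sqrt E\bigr)\,\varphi\bigl(\tfrac r2\sqrt z\bigr)\,dr .
$$

The first argument depends on the output frequency only and causes no difficulty. The second one is the phase in (3).

**Lemma 2.1.** *For $E\ge0$, the function $F(E,\cdot)$ is entire. For all $K>0$ it satisfies*

$$
|F(E,K^2z)|\le C_\Phi\,e^{RK|\operatorname{Im}z|/2},\qquad\operatorname{Re}z\ge\tfrac14 .
$$

*Proof.* The function $\varphi$ is even and entire, and $|\varphi(z)|\le e^{|\operatorname{Im}z|}$. If $\operatorname{Re}z\ge\frac14$, the principal root satisfies $\operatorname{Re}\sqrt z\ge\frac12$. The identity $\operatorname{Im}z=2\operatorname{Re}\sqrt z\,\operatorname{Im}\sqrt z$ then gives $|\operatorname{Im}\sqrt z|\le|\operatorname{Im}z|$. ∎

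### 2.2. A decomposition of the frequency pairs

As a function of $|l-m|^2$, the weight oscillates fastest near the diagonal $l=m$. We therefore sort the pairs by their distance, using the interaction lists of the fast multipole method [8].

For $K=1,2,4,\dots$, let $\mathcal W_K$ be the set of ordered pairs of $K$-cubes that meet $\Lambda_N$ and are not adjacent, but lie in adjacent $2K$-cubes. We set $\beta=16d$.

**Lemma 2.2.** *Every $(l,m)\in\Lambda_N^2$ with $|l-m|_\infty\ge2$ belongs to $D\times D'$ for exactly one $K$ and one $(D,D')\in\mathcal W_K$. We then have $K\le N$ and*

$$
K^2\le|l-m|^2\le\beta K^2. \tag{7}
$$

*Pairs with $|l-m|_\infty\le1$ belong to no such set. Moreover, $\#\mathcal W_K\le c(N/K)^d$.*

*Proof.* If the $K$-cubes containing $l$ and $m$ are adjacent, so are the $2K$-cubes. The $1$-cubes are adjacent if and only if $|l-m|_\infty\le1$, and the $K$-cubes are always adjacent for $K>N$. This proves the assertions on existence and uniqueness.

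For $(l,m)\in D\times D'$ we have $K<|l-m|_\infty<4K$, which gives (7). Finally, at most $(4N/K)^d$ cubes meet $\Lambda_N$, and each has at most $6^d$ partners. ∎

### 2.3. Expansion in Schrödinger phases

Next we approximate $F$ on the range (7) by a trigonometric polynomial. The cutoff in the following proof is the classical one of [9, Section 1.3].

**Lemma 2.3.** *Let $H$ be entire with $|H(z)|\le C_He^{\gamma|\operatorname{Im}z|}$ for $\operatorname{Re}z\ge\frac14$, where $\gamma\ge0$. For every integer $n\ge2$, there are coefficients $c_p$ with $\sum_p|c_p|^2\le C_H^2$ such that*

$$
\Bigl|H(z)-\sum_{|p|\le4\beta n}c_p\,e^{2\pi ipz/\beta}\Bigr|\le16\beta\,C_H\,e^{\gamma/4-n},\qquad1\le z\le\beta .
$$

*Proof.* Let $w$ be the indicator function of $[\frac34,\beta+\frac14]$, convolved $n$ times with $2n\,\mathbf 1_{[-1/(4n),\,1/(4n)]}$. Then $0\le w\le1$, $w=1$ on $[1,\beta]$, and $w$ is supported in $[\frac12,\beta+\frac12]$. The derivative of each convolution factor is a measure of total variation $4n$. Hence $\|w^{(j)}\|_{L^\infty}\le(4n)^j$ for $j\le n$.

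Cauchy's estimate on discs of radius $\frac14$ gives $|H^{(j)}|\le C_He^{\gamma/4}(4n)^j$ on the support of $w$ for $j\le n$. By the Leibniz rule,

$$
\|(Hw)^{(n)}\|_{L^\infty}\le C_He^{\gamma/4}(8n)^n .
$$

Let $c_p$ be the Fourier coefficients of the $\beta$-periodic extension of $Hw$. Parseval's identity gives the bound on $\sum|c_p|^2$. With $P=4\beta n$, integrating by parts $n$ times shows that

$$
|c_p|\le C_He^{\gamma/4}\pi^{-n}(P/|p|)^n,\qquad p\neq0 .
$$

The assertion follows from $\sum_{|p|>P}(P/|p|)^n\le2P/(n-1)\le16\beta$. ∎

Given $0<\delta\le1$, we set

$$
n_K=\bigl\lceil RK/8+\log(16\beta/\delta)\bigr\rceil,\qquad\tau_{K,p}=\frac{2\pi p}{\beta K^2}.
$$

We apply Lemma 2.3 to $H(z)=F(E,K^2z)$ with $\gamma=RK/2$ and $n=n_K$, and we call the coefficients $c_{K,p}(E)$. For all $(l,m)$ satisfying (7), this yields

$$
\Bigl|G(l,m)-\sum_{|p|\le4\beta n_K}c_{K,p}(|l+m|^2)\,e^{i\tau_{K,p}|l-m|^2}\Bigr|\le\delta\,C_\Phi. \tag{8}
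$$

Note that the nodes $\tau_{K,p}$ are real and independent of $E$.

### 2.4. The algorithm

Let $Q^+_0$ be the part of the gain term with $|l-m|_\infty\le1$, which we sum directly. In view of (3) and (8), we define

$$
\widetilde Q^+(f,g)=Q_0^+(f,g)+\sum_{K\le N}\ \sum_{|p|\le4\beta n_K}c_{K,p}(-\Delta)\,e^{i\tau_{K,p}\Delta}\!\!\sum_{(D,D')\in\mathcal W_K}\!\!\bigl(e^{-2i\tau_{K,p}\Delta}f_D\bigr)\bigl(e^{-2i\tau_{K,p}\Delta}g_{D'}\bigr), \tag{9}
$$

where $K$ runs over powers of two. Subtracting the exact loss term gives $\widetilde Q$.

## 3. Error and cost analysis for isotropic kernels

We can now state the first main result.

**Theorem 3.1.** *Let $d\ge2$, let $B=\Phi(|q|)$ be as in Section 2, and let $0<\varepsilon\le1$. With $\delta=\varepsilon(1+C_\Phi)^{-1}(2N+1)^{-d/2}$, the operator $\widetilde Q$ defined by (9) satisfies (4) for all $f,g\in\mathcal P_N$. Its evaluation takes*

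$$
O\bigl(N^{d+1}\log N+N^d\log^2N\,\log(N/\varepsilon)\bigr)
$$

*operations and uses $O(N^3+N^2\log N\log(N/\varepsilon))$ tabulated weights. In particular, the cost is $O(N^{d+1}\log N)$ for $\varepsilon\ge e^{-N/\log N}$.*

*Proof.* By Lemma 2.2, each pair $(l,m)$ occurs exactly once in (9). By (3) and (8), its weight differs from $G(l,m)$ by at most $\delta C_\Phi$. The remark after (5) gives (4).

The term $Q_0^+$ contains $O(N^d)$ summands. For fixed $K$ and $p$, we form $O((N/K)^d)$ products, each at the cost $O(K^d\log2K)$. The Fourier multipliers cost $O(N^d)$. Since $n_K\le c(K+\log(N/\varepsilon))$, the total is bounded by

$$
cN^d\sum_{K\le N}\bigl(K+\log(N/\varepsilon)\bigr)\log2K .
$$

Summing over powers of two gives the stated cost.

Finally, $|l+m|^2$ is an integer between $0$ and $4dN^2$. There are thus $O(N^2\sum_Kn_K)$ coefficients $c_{K,p}(E)$. The term $Q_0^+$ and the loss term need $O(N^2)$ further values of $F$. ∎

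Since (4) holds without any smoothness assumption, it can be inserted directly into the evolution equation. Let $\Pi_N$ be the orthogonal projection onto $\mathcal P_N$.

**Corollary 3.2.** *Assume in addition that $B$ is bounded. Let $f_N$ solve $\partial_tf_N=\Pi_NQ(f_N,f_N)$ in $\mathcal P_N$, with $\|f_N(t)\|\le\rho$ on $[0,T]$. Then there are $\varepsilon_0,C>0$, depending only on $B$, $\rho$ and $T$, with the following property. For $\varepsilon\le\varepsilon_0$, the solution of $\partial_t\tilde f_N=\Pi_N\widetilde Q(\tilde f_N,\tilde f_N)$ with the same initial value exists on $[0,T]$ and satisfies $\|\tilde f_N(t)-f_N(t)\|\le C\varepsilon$.*

*Proof.* The Cauchy–Schwarz inequality and a translation in $v$ give

$$
\|Q^+(f,g)\|^2\le c\int_{|q|\le R}\int_{S^{d-1}}\int_{[0,2\pi]^d}|f(v)|^2\,\bigl|g(v-|q|\sigma)\bigr|^2\,dv\,d\sigma\,dq\le c\|f\|^2\|g\|^2 .
$$

The loss term is bounded in the same way. As long as $e=\tilde f_N-f_N$ satisfies $\|e\|\le1$, we therefore have

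$$
\|\partial_te\|\le c(2\rho+1)\|e\|+\varepsilon(\rho+1)^2 .
$$

Gronwall's lemma and a continuation argument finish the proof. ∎

The convergence results for the Galerkin method in [6, 11] thus carry over, up to the error $C\varepsilon$.

The quadratic phases in (9) are essential. A quadrature of (6) in $|q|$ and $\sigma$, as in [7], produces linear phases, and these cannot give a short expansion.

**Proposition 3.3.** *Let $\Phi\ge0$ be bounded with $G(0,0)>0$. Assume that there are $z_p\in\mathbb R^d$ and functions $c_p$ such that*

$$
\Bigl|G(l,m)-\sum_{p=1}^Pc_p(l+m)\,e^{iz_p\cdot(l-m)}\Bigr|\le\delta\le\tfrac12G(0,0),\qquad l,m\in\Lambda_N .
$$

*Then $P\ge c\min\{N^d,\delta^{-2}\}$.*

*Proof.* By (6), the numbers $\gamma_l=G(l,-l)$ are the Fourier coefficients of a bounded periodic function. Hence $S=\sum_{l\in\mathbb Z^d}|\gamma_l|^2$ is finite.

Put $\tilde\gamma_l=\sum_pc_p(0)e^{2iz_p\cdot l}$. The matrix $X=(\tilde\gamma_{l-l'})$ with $l,l'\in\{0,\dots,N\}^d$ has order $n=(N+1)^d$ and rank at most $P$. Its trace and Frobenius norm satisfy

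$$
|\operatorname{tr}X|\ge n\gamma_0/2,\qquad\|X\|_F\le\sqrt{nS}+n\delta .
$$

The assertion follows from $|\operatorname{tr}X|^2\le P\|X\|_F^2$. ∎

## 4. Construction of an algorithm for general kernels

If $B$ depends on $\theta$, the weights are no longer functions of $|l+m|$ and $|l-m|$ alone. We now obtain the Schrödinger phases from the conservation of energy. This approach also covers cubic terms.

### 4.1. Carleman variables

Put $x=v'-v$ and $y=v_*'-v$. Then $x\cdot y=0$, $x+y=-q$, $|x|=|q|\sin\frac\theta2$ and $|y|=|q|\cos\frac\theta2$. Let $d\Sigma=\delta_0(x\cdot y)\,dx\,dy$, where $\delta_0$ is the Dirac measure. For fixed $q$, we have $x\cdot y=|q|^2/4-|x+q/2|^2$, and therefore $d\sigma\,dq=2^{d-1}|q|^{2-d}\,d\Sigma$. As in [14], this turns (1) into

$$
Q(f,g)(v)=\int W(x,y)\bigl[f(v+x)g(v+y)-f(v)g(v+x+y)\bigr]\,d\Sigma, \tag{10}
$$

where

$$
W(x,y)=2^{d-1}r^{2-d}B\Bigl(r,\frac{|y|^2-|x|^2}{r^2}\Bigr),\qquad r^2=|x|^2+|y|^2 .
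$$

We also consider the cubic operator

$$
C(f)(v)=\int W(x,y)\bigl[f'f_*'(f+f_*)-ff_*(f'+f'_*)\bigr]\,d\Sigma, \tag{11}
$$

in which $f,f',f_*',f_*$ are the values at $v$, $v+x$, $v+y$, $v+x+y$. This is the collision operator of the four-wave kinetic equation with quadratic dispersion. The quantum Boltzmann operators for bosons and fermions are $Q(f,f)\pm C(f)$.

We assume that $W$ is even in $x$, vanishes for $r>R$, and is smooth for $x\ne0$, $y\ne0$. We further assume that, for some $\kappa>1$, $\nu\ge0$, $\vartheta>0$ and $C_0>0$,

$$
|\partial_x^\alpha\partial_y^{\alpha'}W(x,y)|\le C_0^{1+|\alpha|+|\alpha'|}(\alpha!\,\alpha'!)^\kappa\,|x|^{-\nu-|\alpha|}\,|y|^{-\nu-|\alpha'|}\quad\text{for all }\alpha,\alpha', \tag{12a}
$$

$$
\int|W(x,y)|\,|x|^2\,(|x||y|)^{-\vartheta}\,d\Sigma<\infty. \tag{12b}
$$

The brackets in (10) and (11) vanish at $x=0$. Their even parts in $x$ are therefore $O(|x|^2)$. If $W$ is not integrable, we define $Q$ and $C$ by integrating these even parts. This is the usual principal value.

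The assumptions hold for

$$
B=\chi(|q|)\,|q|^\gamma\,\bigl(\sin\tfrac\theta2\bigr)^{-\lambda}\bigl(\cos\tfrac\theta2\bigr)^{-\lambda'}\,b(\theta),\qquad\gamma>-d-2,\quad\lambda<d+1,\quad\lambda'<d-1 .
$$

Here $b$ is real analytic on $[0,\pi]$, and $\chi$ is a Gevrey function of order $\kappa$ that equals one near the origin and vanishes beyond $R$. Indeed, (12b) follows in polar coordinates. Apart from the factor $\chi$, the function $W$ extends holomorphically to complex balls of radii $c|x|$ and $c|y|$ around $x$ and $y$, where it is bounded by negative powers of $|x|$ and $|y|$. Cauchy's estimates and the Leibniz rule then give (12a).

This family contains variable hard and soft spheres. For $d-1<\lambda<d+1$, it contains non-cutoff kernels of inverse power type. For densities on $\mathbb R^d$ supported in a ball of radius $S$, only $|q|\le2S$ contributes to (10) and (11). Taking $\chi=1$ on $[0,2S]$ thus leaves the physical operators unchanged, just as a sharp truncation does.

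For bounded $W$, we introduce

$$
\mathcal C_W(f,g,h)(v)=\int W(x,y)\,f(v+x)\,g(v+y)\,h(v+x+y)\,d\Sigma .
$$

Then

$$
\begin{aligned}
Q(f,g)&=\mathcal C_W(f,g,1)-f\,\mathcal C_W(1,1,g),\\
C(f)&=\mathcal C_W(f,f,f)+f\bigl[\mathcal C_W(f,f,1)-\mathcal C_W(f,1,f)-\mathcal C_W(1,f,f)\bigr].
\end{aligned} \tag{13}
$$

In $\mathcal C_W$, the product $\hat f_l\hat g_m\hat h_n$ contributes to the frequency $k=l+m+n$ with the weight $\Gamma_W(l+n,m+n)$, where

$$
\Gamma_W(\xi,\eta)=\int W(x,y)\,e^{i(\xi\cdot x+\eta\cdot y)}\,d\Sigma .
$$

### 4.2. Expansion of a smooth piece

Choose a radial Gevrey function $\psi\ge0$ of order $\kappa$, supported in $\frac12\le|x|\le2$, such that $\sum_{A\in2^{\mathbb Z}}\psi(x/A)=1$ for $x\neq0$. We split $W$ into the pieces

$$
W_{A_1,A_2}=W\,\psi(x/A_1)\,\psi(y/A_2),\qquad A_1,A_2\le2R .
$$

The rescaled piece $U(x,y)=W_{A_1,A_2}(A_1x,A_2y)$ is supported in $\frac12\le|x|,|y|\le2$. By (12a) and scaling,

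$$
|\partial^\alpha U|\le C_U\,c^{|\alpha|}\alpha!^\kappa\quad\text{with}\quad C_U=c(A_1A_2)^{-\nu},\qquad
\Gamma_{W_{A_1,A_2}}(\xi,\eta)=(A_1A_2)^{d-1}\,\Gamma_U(A_1\xi,A_2\eta). \tag{14}
$$

Here and below, $c$ and $c'$ are independent of $A_1$ and $A_2$.

We write $U(x,y)=\iint\widehat U(a,b)\,e^{i(a\cdot x+b\cdot y)}\,da\,db$. Repeated integration by parts, with the number of integrations optimized, gives the standard decay estimate for Gevrey functions,

$$
|\widehat U(a,b)|\le c\,C_U\exp\bigl(-c'(|a|+|b|)^{1/\kappa}\bigr). \tag{15}
$$

The same estimate holds for the partial Fourier transforms in $x$ and in $y$, uniformly in the other variable. We now define

$$
I_t(\xi,\eta)=\iint U(x,y)\,e^{i(t\,x\cdot y+\xi\cdot x+\eta\cdot y)}\,dx\,dy .
$$

**Lemma 4.1.** *For all $\xi,\eta\in\mathbb R^d$, we have*

$$
\Gamma_U(\xi,\eta)=\frac1{2\pi}\sum_{t\in\mathbb Z+1/2}I_t(\xi,\eta), \tag{16}
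$$

*and the terms satisfy*

$$
|I_t(\xi,\eta)|\le c\,C_U\exp\bigl(-c'(|t|/2-|\xi|)_+^{1/\kappa}\bigr), \tag{17a}
$$

$$
|I_t(\xi,\eta)|\le c\,C_U\exp\bigl(-c'(\max\{|\xi|_\infty,|\eta|_\infty\}-2|t|)_+^{1/\kappa}\bigr). \tag{17b}
$$

*Proof.* The gradient of $x\cdot y$ does not vanish on the support of $U$. Hence the function

$$
\rho(w)=\iint U(x,y)\,e^{i(\xi\cdot x+\eta\cdot y)}\,\delta_0(x\cdot y-w)\,dx\,dy
$$

is smooth. It is supported in $[-4,4]$, and $I_t=\int\rho(w)e^{itw}\,dw$. By Poisson summation, the right-hand side of (16) equals $\sum_j(-1)^j\rho(2\pi j)=\rho(0)$. This proves (16).

For fixed $y$, the integral over $x$ is a Fourier transform at the frequency $\xi+ty$. It is therefore bounded by $cC_U\exp(-c'|\xi+ty|^{1/\kappa})$. On the support of $U$,

$$
|\xi+ty|\ge\max\{|t|/2-|\xi|,\ |\xi|_\infty-2|t|\}.
$$

This gives (17a) and the part of (17b) involving $\xi$. For the part involving $\eta$, we exchange $x$ and $y$. ∎

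By (17a), only about $N$ values of $t$ matter. It remains to separate the variables in $I_t$. For a parameter $L\ge1+2R$, we set

$$
Y_t=2|t|+L,\qquad\varrho=\frac\pi{16L},\qquad\mathcal G=\{(a,b)\in\varrho\,\mathbb Z^{2d}:|a|_\infty,|b|_\infty\le L\}.
$$

The grid $\mathcal G$ has $O(L^{4d})$ points. We define

$$
\widetilde I_t(\xi,\eta)=\Bigl(\frac{2\pi}{|t|}\Bigr)^d\varrho^{2d}\sum_{(a,b)\in\mathcal G}\widehat U(a,b)\,e^{-i(\xi+a)\cdot(\eta+b)/t}. \tag{18}
$$

**Lemma 4.2.** *For $|t|\ge\frac12$ and $|\xi|_\infty,|\eta|_\infty\le4Y_t$, we have*

$$
|I_t(\xi,\eta)-\widetilde I_t(\xi,\eta)|\le c\,C_U\exp(-c'L^{1/\kappa}).
$$

*Proof.* Integrating first in $x$ gives

$$
I_t(\xi,\eta)=(2\pi)^d\iint\widehat U(-\xi-ty,b)\,e^{i(\eta+b)\cdot y}\,db\,dy .
$$

The substitution $a=-\xi-ty$ yields

$$
I_t(\xi,\eta)=\Bigl(\frac{2\pi}{|t|}\Bigr)^d\iint\widehat U(a,b)\,e^{-i(\xi+a)\cdot(\eta+b)/t}\,da\,db. \tag{19}
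$$

Thus (18) is a truncated Riemann sum for (19). By (15), extending the sum to all of $\varrho\,\mathbb Z^{2d}$ changes it by at most $cC_U\exp(-c'L^{1/\kappa})$.

We apply Poisson summation to the extended sum; its summand is a Schwartz function of $(a,b)$. The term with index $(j,j')\in\mathbb Z^{2d}$ is the integral (19) with the additional factor $e^{-2\pi i(j\cdot b+j'\cdot a)/\varrho}$. Since $2\pi/\varrho=32L$, this term has modulus

$$
|I_t(\xi+32Ltj,\ \eta+32Ltj')| .
$$

The term with index zero is $I_t(\xi,\eta)$.

Now let $J=\max\{|j|_\infty,|j'|_\infty\}\ge1$. We have $32L|t|\ge8Y_t$. Hence one of the two shifted arguments has maximum norm at least

$$
8JY_t-4Y_t\ge2|t|+JL .
$$

By (17b), the nonzero indices contribute at most

$$
c\,C_U\sum_{J\ge1}J^{2d-1}\exp\bigl(-c'(JL)^{1/\kappa}\bigr).
$$

The inequality $2(JL)^{1/\kappa}\ge J^{1/\kappa}+L^{1/\kappa}$ gives the required bound. ∎

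### 4.3. Computation of the sums

For $\xi=l+n$ and $\eta=m+n$, the quadratic phase in (18) is a multiple of

$$
2\,(l+n)\cdot(m+n)=|l+m+n|^2+|n|^2-|l|^2-|m|^2. \tag{20}
$$

This is the resonance function of the cubic Schrödinger equation that underlies [13].

The approximation (18) is valid only for bounded $\xi$ and $\eta$, so we have to restrict both $l+n$ and $m+n$. We impose the tighter restriction by a Fourier multiplier on a partial product, and the other one by localization to cubes.

For $K\ge\max\{1,K'\}$, let $\mathcal S(K,K')$ be the set of all $(l,m,n)\in\Lambda_N^3$ such that $|m+n|_\infty\le K'$ and the $\lceil K\rceil$-cubes containing $l$ and $-n$ are adjacent. For $(l,m,n)\in\Lambda_N^3$, we then have

$$
\begin{aligned}
(l,m,n)\in\mathcal S(K,K')&\ \Longrightarrow\ |l+n|_\infty\le4K\ \text{ and }\ |m+n|_\infty\le K',\\
(l,m,n)\notin\mathcal S(K,K')&\ \Longrightarrow\ |l+n|_\infty>K\ \text{ or }\ |m+n|_\infty>K'.
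\end{aligned} \tag{21}
$$

**Lemma 4.3.** *Let $f,g,h\in\mathcal P_N$, $s\in\mathbb R$ and $u,u'\in\mathbb R^d$. The sums*

$$
\sum_{\substack{(l,m,n)\in\mathcal S(K,K')\\ l+m+n=k}}e^{-2is(l+n)\cdot(m+n)-iu\cdot(l+n)-iu'\cdot(m+n)}\,\hat f_l\,\hat g_m\,\hat h_n,\qquad k\in\Lambda_{3N},
$$

*can be computed together in $O(N^d\log N)$ operations, uniformly in $K$ and $K'$.*

*Proof.* Set

$$
\tilde f=e^{-is\Delta}f(\cdot-u),\qquad\tilde g=e^{-is\Delta}g(\cdot-u'),\qquad\tilde h=e^{is\Delta}h(\cdot-u-u').
$$

For a $\lceil K\rceil$-cube $D$, let $D^*$ be the union of the adjacent cubes. If $-n\in D$ and $|m+n|_\infty\le K'$, then $m\in D^*$. By (20), the sums are therefore the Fourier coefficients of

$$
e^{is\Delta}\sum_D\tilde f_{D^*}\cdot\Pi_{K'}\bigl(\tilde g_{D^*}\,\tilde h_{-D}\bigr),
$$

where $\Pi_{K'}$ retains the frequencies of maximum norm at most $K'$.

If $K\le N$, there are $O((N/K)^d)$ relevant cubes, and each costs $O(K^d\log2K)$. If $K>N$, there are at most $2^d$ relevant cubes, and all arrays have side $O(N)$. ∎

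### 4.4. The algorithm

Consider a piece with $A_1\le A_2$. In the other case, we exchange $(x,f,l)$ and $(y,g,m)$; the evenness of $W$ plays no role in Sections 4.2 and 4.3. We set

$$
t_*=8\sqrt d\,RN+2L,\qquad\mathcal S_t=\mathcal S(Y_t/A_1,\,Y_t/A_2).
$$

The set $\mathcal S_t$ is well defined because $Y_t\ge2R\ge A_1$. We replace the weight of the piece by

$$
\widetilde\Gamma_{A_1,A_2}(l,m,n)=\frac{(A_1A_2)^{d-1}}{2\pi}\sum_{\substack{t\in\mathbb Z+1/2\\|t|\le t_*}}\mathbf 1_{\mathcal S_t}(l,m,n)\;\widetilde I_t\bigl(A_1(l+n),A_2(m+n)\bigr). \tag{22}
$$

After inserting (18), each term of (22) is a constant multiple of a weight covered by Lemma 4.3, with

$$
s=\frac{A_1A_2}{2t},\qquad u=\frac{A_1b}t,\qquad u'=\frac{A_2a}t .
$$

Finally, we fix a power of two $\delta\le1$ and retain only the pieces with $A_1,A_2\ge\delta$. Their sum $W_\delta$ is bounded. Adding the weights (22) of these pieces gives an approximation of $\mathcal C_{W_\delta}$. We insert it into (13), compute the remaining products by FFT, and call the results $\widetilde Q$ and $\widetilde C$.

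## 5. Error and cost analysis of the general algorithm

There are two sources of error. We begin with the discarded pieces.

**Lemma 5.1.** *For $f,g\in\mathcal P_N$, replacing $W$ by $W_\delta$ changes $Q(f,g)$ by at most $c\delta^\vartheta N^{2+3d/2}\|f\|\|g\|$ and $C(f)$ by at most $c\delta^\vartheta N^{2+3d/2}\|f\|^3$.*

*Proof.* The difference $W-W_\delta$ is even in $x$ and bounded by $|W|$. On its support, $\min\{|x|,|y|\}\le\delta$ and hence $|x||y|\le R\delta$. By (12b),

$$
\int|W-W_\delta|\,|x|^2\,d\Sigma\le c\,\delta^\vartheta .
$$

The brackets in (10) and (11) vanish at $x=0$. By (5), their second derivatives in $x$ are bounded by $cN^{2+3d/2}$ times the product of the norms of the inputs. Taylor's formula for their even parts gives the assertion in $L^\infty$, and hence in $L^2$. ∎

Next we estimate the error of the weights.

**Lemma 5.2.** *For every retained piece and all $l,m,n\in\Lambda_N$,*

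$$
\bigl|\widetilde\Gamma_{A_1,A_2}(l,m,n)-\Gamma_{W_{A_1,A_2}}(l+n,m+n)\bigr|\le c\,\delta^{-2\nu}N\exp(-c'L^{1/\kappa}).
$$

*Proof.* We may assume $A_1\le A_2$. Put $\xi=A_1(l+n)$ and $\eta=A_2(m+n)$. Using (14), we compare (22) with (16).

Since $|\xi|\le4\sqrt d\,RN$, we have $|t|/2-|\xi|\ge L+(|t|-t_*)/2$. By (17a), the terms with $|t|>t_*$ thus sum to at most $cC_U\exp(-c'L^{1/\kappa})$.

Now let $|t|\le t_*$. If $(l,m,n)\in\mathcal S_t$, then $|\xi|_\infty,|\eta|_\infty\le4Y_t$ by (21), and Lemma 4.2 applies. Otherwise, (21) gives $\max\{|\xi|_\infty,|\eta|_\infty\}>2|t|+L$, and (17b) applies. In both cases,

$$
\bigl|\mathbf 1_{\mathcal S_t}(l,m,n)\,\widetilde I_t(\xi,\eta)-I_t(\xi,\eta)\bigr|\le c\,C_U\exp(-c'L^{1/\kappa}).
$$

There are $O(N+L)$ such values of $t$, and the factor $L$ is absorbed by decreasing $c'$. It remains to use $C_U\le c\delta^{-2\nu}$ and $(A_1A_2)^{d-1}\le c$. ∎

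These two lemmas give the second main result.

**Theorem 5.3.** *Let $d\ge2$, let $W$ satisfy the assumptions of Section 4.1, and let $0<\varepsilon\le1$. The parameters $\delta$ and $L$ can be chosen such that*

$$
\|\widetilde Q(f,g)-Q(f,g)\|\le\varepsilon\|f\|\|g\|,\qquad\|\widetilde C(f)-C(f)\|\le\varepsilon\|f\|^3
$$

*for all $f,g\in\mathcal P_N$, and such that $\widetilde Q$ and $\widetilde C$ are evaluated in*

$$
O\bigl(N^{d+1}\log^p(N/\varepsilon)\bigr),\qquad p=(4d+1)\kappa+3,
$$

*operations. The algorithm uses $O(\log^p(N/\varepsilon))$ tabulated weights and working arrays of total size $O(N^d)$.*

*Proof.* Put $\ell=\log(N/\varepsilon)$. Let $\delta\le1$ be the largest power of two for which the bounds of Lemma 5.1 are at most $\varepsilon/2$ times the product of the norms. Then $\log(1/\delta)=O(\ell)$, and $O(\ell^2)$ pieces are retained.

We combine Lemma 5.2 with the trilinear bound after (5), and we use (5) for the outer factor $f$ in (13). Relative to the product of the norms, the remaining error is at most

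$$
c\,\ell^2\,\delta^{-2\nu}N^{1+3d/2}\exp(-c'L^{1/\kappa}).
$$

The factor in front of the exponential is bounded by a constant times a fixed power of $N/\varepsilon$. For $L=C\ell^\kappa$ with $C$ large enough, the whole expression is at most $\varepsilon/2$. This proves the error bounds.

For each piece, (22) consists of $O((N+L)L^{4d})$ terms. By Lemma 4.3, each term costs $O(N^d\log N)$ operations. The total cost is

$$
O\bigl(\ell^2(N+L)L^{4d}N^d\log N\bigr)=O\bigl(N^{d+1}\ell^{(4d+1)\kappa+3}\bigr).
$$

The terms are accumulated one at a time, which needs arrays of size $O(N^d)$. The only tabulated data are the $O(\ell^2L^{4d})$ values of $\widehat U$ on $\mathcal G$. ∎

The proof of Corollary 3.2 uses only (4) and the boundedness of the kernel. It therefore applies to this algorithm as well when $B$ is bounded.

## 6. Conclusions

Products conjugated with the Schrödinger group can take the place of the angular quadrature in fast spectral methods. About $N$ products of full size reproduce the Galerkin collision operator for arbitrary inputs. In three dimensions, this gives the cost $O(N^4\log N)$ for isotropic kernels. Up to logarithms, the same cost holds for non-cutoff kernels of inverse power type and for the quantum and four-wave operators.

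These results are asymptotic, and we have not carried out numerical experiments. The constants are not optimized, and the logarithmic factor in Theorem 5.3 is large. For smooth densities on coarse grids, the methods of [7, 14] with few directions may well remain faster. Sharp truncations of angle-dependent kernels are not covered, and we do not claim that the exponent $d+1$ is optimal among all algorithms.

## References

[1] A. V. Bobylev, S. Rjasanow, *Fast deterministic method of solving the Boltzmann equation for hard spheres.* Eur. J. Mech. B Fluids 18, 869–887 (1999).

[2] G. Dimarco, L. Pareschi, *Numerical methods for kinetic equations.* Acta Numer. 23, 369–520 (2014).

[3] E. Faou, P. Germain, Z. Hani, *The weakly nonlinear large-box limit of the 2D cubic nonlinear Schrödinger equation.* J. Amer. Math. Soc. 29, 915–982 (2016).

[4] E. Faou, F. Nobile, C. Vuillot, *Sparse spectral approximations for computing polynomial functionals.* arXiv:1207.3728 (2012).

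[5] F. Filbet, J. Hu, S. Jin, *A numerical scheme for the quantum Boltzmann equation with stiff collision terms.* ESAIM Math. Model. Numer. Anal. 46, 443–463 (2012).

[6] F. Filbet, C. Mouhot, *Analysis of spectral methods for the homogeneous Boltzmann equation.* Trans. Amer. Math. Soc. 363, 1947–1980 (2011).

[7] I. M. Gamba, J. R. Haack, C. D. Hauck, J. Hu, *A fast spectral method for the Boltzmann collision operator with general collision kernels.* SIAM J. Sci. Comput. 39, B658–B674 (2017).

[8] L. Greengard, V. Rokhlin, *A fast algorithm for particle simulations.* J. Comput. Phys. 73, 325–348 (1987).

[9] L. Hörmander, *The Analysis of Linear Partial Differential Operators I.* Second edition, Springer, Berlin 1990.

[10] J. Hu, K. Qi, *A fast Fourier spectral method for the homogeneous Boltzmann equation with non-cutoff collision kernels.* J. Comput. Phys. 423, 109806 (2020).

[11] J. Hu, K. Qi, T. Yang, *A new stability and convergence proof of the Fourier–Galerkin spectral method for the spatially homogeneous Boltzmann equation.* SIAM J. Numer. Anal. 59, 613–633 (2021).

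[12] J. Hu, L. Ying, *A fast spectral algorithm for the quantum Boltzmann collision operator.* Commun. Math. Sci. 10, 989–999 (2012).

[13] M. Knöller, A. Ostermann, K. Schratz, *A Fourier integrator for the cubic nonlinear Schrödinger equation with rough initial data.* SIAM J. Numer. Anal. 57, 1967–1986 (2019).

[14] C. Mouhot, L. Pareschi, *Fast algorithms for computing the Boltzmann collision operator.* Math. Comp. 75, 1833–1852 (2006).

[15] A. Ostermann, K. Schratz, *Low regularity exponential-type integrators for semilinear Schrödinger equations.* Found. Comput. Math. 18, 731–755 (2018).

[16] L. Pareschi, B. Perthame, *A Fourier spectral method for homogeneous Boltzmann equations.* Transport Theory Statist. Phys. 25, 369–382 (1996).

[17] L. Pareschi, G. Russo, *Numerical solution of the Boltzmann equation I: Spectrally accurate approximation of the collision operator.* SIAM J. Numer. Anal. 37, 1217–1245 (2000).

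[18] K. Qi, L. Shen, L. Wang, *A fast Fourier spectral method for wave kinetic equation.* Preprint (2025).

[19] L. Wu, C. White, T. J. Scanlon, J. M. Reese, Y. Zhang, *Deterministic numerical solutions of the Boltzmann equation using the fast spectral method.* J. Comput. Phys. 250, 27–52 (2013).
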